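\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dD}{\mathcal{D}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\fexc}{fexc}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\wt}{wt}

\title{\textbf{Edgewise subdivisions, colored derangements and ordered set
partitions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subdivide a simplex barycentrically and then take the $r$th edgewise
subdivision. A theorem of Athanasiadis states that the resulting local
$h$-polynomial counts balanced colored derangements by flag excedance, and that
its $\gamma$-coefficients count certain colored permutations by descending runs.
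The original proof relies on the homology of Rees products of posets. An
elementary proof is given here, whose main steps are to sum a geometric series
and to cut a binary word at its factors $01$. The companion theorem on the
derangement polynomial of $\ZZ_r \wr \fS_n$ follows from the same argument.
\end{abstract}

\section{Introduction and results}
\label{sec:intro}

Let $V$ be a set with $n$ elements. To a triangulation $\Gamma$ of the simplex
$2^V$, Stanley \cite{Sta92} attached the \emph{local $h$-polynomial}
\begin{equation} \label{eq:local}
  \ell_V(\Gamma, x) \ = \ \sum_{F \subseteq V} (-1)^{n-|F|} \, h(\Gamma_F, x),
\end{equation}
in which $\Gamma_F$ denotes the triangulation induced on the face $F$. He showed
that for the barycentric subdivision $\sd(2^V)$ this polynomial enumerates the
derangements in $\fS_n$ by excedances. Athanasiadis extended this result to the
$r$th edgewise subdivision $\sd(2^V)^{\langle r \rangle}$ and also found the
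expansion in the basis $x^i(1+x)^{n-2i}$; see \cite{Ath18} for the significance
of such expansions. The purpose of this paper is to give a short proof of his
theorem. The terminology is explained in Sections~\ref{sec:color}
and~\ref{sec:sub}.

\begin{theorem}[{\cite[Theorem~1.2]{Ath14}}] \label{thm:main}
For $n, r \ge 1$ and $|V| = n$,
\begin{align}
  \ell_V(\sd(2^V)^{\langle r \rangle}, x)
    \ &= \ \sum_{w \in (\dD^r_n)^b} x^{\fexc(w)/r} \label{eq:main1} \\
    &= \ \sum_{i=1}^{\lfloor n/2 \rfloor} \xi^+_{n,r,i} \, x^i (1+x)^{n-2i}.
    \label{eq:main2}
\end{align}
Here $(\dD^r_n)^b$ consists of the balanced derangements in $\ZZ_r \wr \fS_n$,
and $\xi^+_{n,r,i}$ counts the $w \in \ZZ_r \wr \fS_n$ which end in a letter of
color zero and have exactly $i$ descending runs, each of size at least two.
\end{theorem}

The argument also proves the other main result of \cite{Ath14}. It concerns the
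polynomial $d^r_n(x) = \sum_{w \in \dD^r_n} x^{\exc(w)}$ of Chow and Mansour
\cite{CM10}, where $\dD^r_n$ is the set of all derangements in
$\ZZ_r \wr \fS_n$.

\begin{theorem}[{\cite[Theorem~1.3]{Ath14}}] \label{thm:der}
For $n, r \ge 1$,
\begin{equation} \label{eq:der}
  d^r_n(x) \ = \ \sum_{i=1}^{\lfloor n/2 \rfloor} \xi^+_{n,r,i} \, x^i
  (1+x)^{n-2i} \ + \sum_{i=1}^{\lfloor (n+1)/2 \rfloor} \xi^-_{n,r,i} \, x^i
  (1+x)^{n+1-2i}.
\end{equation}
Here $\xi^-_{n,r,i}$ counts the $w \in \ZZ_r \wr \fS_n$ which end in a letter of
nonzero color and have exactly $i$ descending runs, each of size at least two
with the possible exception of the last.
\end{theorem}

In \cite{Ath14}, Theorem~\ref{thm:der} is proved first, by means of an
EL-labeling and two theorems on the homology of Rees products
\cite{LSW12, SW09}. Equation~\eqref{eq:main2} is then extracted from it with the
help of equidistribution theorems for colored permutations \cite{FH11, Stei94}
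and the uniqueness of symmetric decompositions. Later, Shin and Zeng \cite{SZ16}
obtained related expansions, in terms of other statistics, from continued
fractions. There is also an approach through group actions, due to Han
\cite{Han21}, the text of which we have not been able to consult.

None of these tools is needed here. Set
\begin{equation} \label{eq:B}
  b_k \ = \ x + x^2 + \cdots + x^{k-1}, \qquad
  B(t) \ = \ \sum_{k \ge 1} b_k \, \frac{t^k}{k!},
\end{equation}
so that $b_1 = 0$. We show directly that the polynomials in
Theorem~\ref{thm:main}, for $n \ge 1$, have the exponential generating function
\[ \frac{B(rt) - B((r-1)t)}{1 - B(rt)}. \]
This series enumerates $r$-colored ordered set partitions in which a block of
size $k$ has weight $b_k$ and the color zero occurs in the last block. Apart from
the product rule for exponential generating functions, the only enumerative fact
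we quote is the classical formula
\begin{equation} \label{eq:euler}
  \sum_{\sigma \in \fS_n} q^{\exc(\sigma)} \ = \ (1-q)^n \sum_{m \ge 0}
  \bigl( (m+1)^n - m^n \bigr) \, q^m \qquad (n \ge 1)
\end{equation}
for the Eulerian polynomials \cite[Propositions~1.4.3 and~1.4.4]{StaEC1}.

Two of the ingredients have close precedents. The generating function
\eqref{eq:egf} for balanced derangements is recorded in \cite[Section~2]{SZ16}.
Lemma~\ref{lem:cut} is a variant, with prescribed last letter, of an identity of
Gessel \cite[Theorem~7.3]{SW10}. Its proof is a two-letter form of a double count
used by Liao \cite[Section~3]{Liao} for Chow rings of matroids; related
identities appear in \cite[Lemma~3.1]{Ath20} and in \cite{FMV, Stu}. The point of
the present paper is that this count, once it keeps track of the last letter,
gives both theorems with no poset topology.

Sections~\ref{sec:color}, \ref{sec:runs} and~\ref{sec:sub} deal with flag
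excedances, descending runs and subdivisions, respectively. The theorems are
proved in Section~\ref{sec:proof}, and Section~\ref{sec:rem} contains some
remarks.

\section{Colored permutation statistics}
\label{sec:color}

Fix $r \ge 1$ and write $[n] = \{1, 2, \dots, n\}$. An element of
$\ZZ_r \wr \fS_n$ is a pair $w = (\sigma, z)$ with $\sigma \in \fS_n$ and
$z \in \{0, 1, \dots, r-1\}^n$; we call $z_i$ the \emph{color} of $\sigma(i)$. An
index $i$ is a \emph{fixed point} of $w$ if $\sigma(i) = i$ and $z_i = 0$, and
$w$ is a \emph{derangement} if it has no fixed point. The \emph{excedance number}
\cite{Stei94} and the \emph{flag excedance} \cite{BG06} of $w$ are
\begin{align*}
  \exc(w) \ &= \ \#\{ i : \sigma(i) > i \} \, + \,
                 \#\{ i : \sigma(i) = i, \ z_i \ne 0 \}, \\
  \fexc(w) \ &= \ r \cdot \#\{ i : \sigma(i) > i, \ z_i = 0 \} \, + \,
                 z_1 + \cdots + z_n.
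\end{align*}
One says that $w$ is \emph{balanced} if $r$ divides $\fexc(w)$.

Define $h_0(x) = \ell_0(x) = 1$ and, for $n \ge 1$,
\begin{align}
  h_n(x) \ &= \ (1-x)^n \sum_{m \ge 0} \bigl( (rm+1)^n - (rm)^n \bigr) \, x^m,
  \label{eq:hn} \\
  \ell_n(x) \ &= \ \sum_{k=0}^n (-1)^{n-k} \binom{n}{k} h_k(x).
  \label{eq:ln}
\end{align}

\begin{proposition} \label{prop:fexc}
For $n \ge 1$ we have $\sum_{w \in (\dD^r_n)^b} x^{\fexc(w)/r} = \ell_n(x)$.
\end{proposition}

\begin{proof}
Fix $\sigma$. As $z_i$ runs through the colors, the contribution of the index $i$
to $\fexc(\sigma, z)$ runs through $1, \dots, r$ if $\sigma(i) > i$, and through
$0, \dots, r-1$ otherwise. Hence, by \eqref{eq:euler},
\begin{align*}
  \sum_{w \in \ZZ_r \wr \fS_n} q^{\fexc(w)}
  \ &= \ (1 + q + \cdots + q^{r-1})^n \sum_{\sigma \in \fS_n} q^{\exc(\sigma)} \\
  &= \ (1-q^r)^n \sum_{m \ge 0} \bigl( (m+1)^n - m^n \bigr) \, q^m .
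\end{align*}
Keeping only the powers of $x = q^r$, we see that $h_n(x)$ is the sum of
$x^{\fexc(w)/r}$ over all balanced $w$. Fixed points contribute nothing to
$\fexc$, so the same sum over the balanced $w$ which fix $n-k$ prescribed indices
equals $h_k(x)$. Inclusion-exclusion completes the proof.
\end{proof}

The first displayed equality in this proof is obtained in
\cite[Proposition~2.2]{Ath14} from results of \cite{BB07, FH11} on flag descents.
The inclusion-exclusion step is the same as in \cite{Ath14}.

\section{Descending runs and ordered set partitions}
\label{sec:runs}

Let $X$ be a totally ordered set with $N \ge 1$ elements. A \emph{listing} of $X$
is a word $u = u_1 \cdots u_N$ which uses each element of $X$ once. Its
\emph{descending runs} are the maximal intervals of positions on which it
decreases. Put $\wt(u) = x^i (1+x)^{N-2i}$ if $u$ has $i$ descending runs, all of
size at least two, and put $\wt(u) = 0$ if $u$ has a descending run of size one.

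\begin{lemma} \label{lem:cut}
For every $a \in X$,
\[ \sum_{u} \wt(u) \ = \ \sum_{(X_1, \dots, X_s)} b_{|X_1|} \cdots b_{|X_s|}, \]
where $u$ ranges over the listings of $X$ which end in $a$, and
$(X_1, \dots, X_s)$ ranges over the ordered partitions of $X$, into any number of
nonempty blocks, with $\min X_s = a$.
\end{lemma}

\begin{proof}
The polynomial $\wt(u)$ enumerates, by the number of ones, the binary words
$\varepsilon = \varepsilon_1 \cdots \varepsilon_N$ which have a $1$ at the first
position and a $0$ at the last position of every descending run of $u$. (If some
run has size one, there is no such word.) These conditions can be restated as
\[ \varepsilon_1 = 1, \qquad \varepsilon_N = 0, \qquad
   u_i > u_{i+1} \ \text{ unless } \ \varepsilon_i \varepsilon_{i+1} = 01. \]
Cut both $u$ and $\varepsilon$ in the middle of every factor $01$ of
$\varepsilon$. The conditions say precisely that each piece of $\varepsilon$
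consists of one or more ones followed by one or more zeros, and that each piece
of $u$ is decreasing. They impose no relation between different pieces. Thus a
pair $(u, \varepsilon)$ amounts to an ordered partition $(X_1, \dots, X_s)$ of
$X$, together with a choice, for each $j$, of a number of ones between $1$ and
$|X_j| - 1$. The last letter of $u$ is $\min X_s$.
\end{proof}

For instance, $u = 5276431$ and $\varepsilon = 1010110$ are cut into
$52 \,|\, 76 \,|\, 431$ and $10 \,|\, 10 \,|\, 110$.

We identify $w = (\sigma, z) \in \ZZ_r \wr \fS_n$ with the word whose $i$th
letter is the pair $(z_i, \sigma(i))$, and we compare letters lexicographically,
color first. The descending runs of $w$ are, by definition, those of this word.
Denote by $g^+_n(x)$ and $g^-_n(x)$ the two sums on the right of \eqref{eq:der}.
Thus $g^+_n(x)$ is the sum of $\wt(w)$ over all $w$ which end in a letter of
color zero.

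\begin{proposition} \label{prop:runs}
We have
\begin{equation} \label{eq:gplus}
  \sum_{n \ge 1} g^+_n(x) \, \frac{t^n}{n!} \ = \
  \frac{B(rt) - B((r-1)t)}{1 - B(rt)}.
\end{equation}
\end{proposition}

\begin{proof}
To choose $w$ is to color the elements of $[n]$ and then to list the resulting
set $X$ of letters. Sum Lemma~\ref{lem:cut} over all colorings and all $a \in X$
of color zero. The minimum of a block has color zero exactly when some element of
the block does. Hence $g^+_n(x)$ enumerates the colored ordered partitions of
$[n]$ whose last block contains the color zero, a block of size $k$ having weight
$b_k$. Such a block has $r^k - (r-1)^k$ colorings if it is last, and $r^k$
colorings otherwise. So the last block contributes the factor
$B(rt) - B((r-1)t)$, and the sequence of preceding blocks contributes
$\sum_{j \ge 0} B(rt)^j$.
\end{proof}

\section{Subdivisions}
\label{sec:sub}

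Let $\Delta$ be a simplicial complex of dimension $n-1$, with vertices numbered
$1, \dots, p$. Let $M(\Delta, m)$ be the number of $m$-element multisets of
vertices whose underlying set is a face. Equivalently, $M(\Delta, m)$ counts the
vectors in $\NN^p$ with coordinate sum $m$ and support in $\Delta$. The
\emph{$h$-polynomial} of $\Delta$ is given by
\begin{equation} \label{eq:h}
  \frac{h(\Delta, x)}{(1-x)^n} \ = \ \sum_{G \in \Delta}
  \Bigl( \frac{x}{1-x} \Bigr)^{|G|} \ = \ \sum_{m \ge 0} M(\Delta, m) \, x^m.
\end{equation}

The faces of the \emph{barycentric subdivision} $\sd(2^V)$ are the chains of
nonempty subsets of $V$. The vertices of the \emph{$r$th edgewise subdivision}
$\Delta^{\langle r \rangle}$ are the vectors counted by $M(\Delta, r)$. Write
$\iota(v) = (v_1, v_1 + v_2, \dots, v_1 + \cdots + v_p)$. A set of vertices is a
face of $\Delta^{\langle r \rangle}$ if the union of their supports lies in
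$\Delta$ and, for any two of them $v$ and $v'$, one of the vectors
$\pm(\iota(v) - \iota(v'))$ lies in $\{0,1\}^p$. The complex
$\sd(2^V)^{\langle r \rangle}$ triangulates $2^V$, and the triangulation it
induces on a face $F$ is $\sd(2^F)^{\langle r \rangle}$.

The next statement follows from standard facts \cite{BW09, BR05}. We include the
short count behind it.

\begin{proposition} \label{prop:h}
If $|V| = n$, then $h(\sd(2^V)^{\langle r \rangle}, x) = h_n(x)$.
\end{proposition}

\begin{proof}
The case $n = 0$ is trivial, so let $n \ge 1$. A multichain of $m$ nonempty
subsets of $V$ is determined by recording how many of them contain each element
of $V$, and the record can be any vector in $\NN^V$ with maximum $m$. Hence
$M(\sd(2^V), m) = (m+1)^n - m^n$. By \eqref{eq:hn} and \eqref{eq:h}, it remains
to check that $M(\Delta^{\langle r \rangle}, m) = M(\Delta, rm)$ for every
$\Delta$ and $m \ge 1$.

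Send a multiset $\{v^0, \dots, v^{m-1}\}$ counted on the left to its sum $v$,
which is counted on the right. The condition on differences means that, after
reindexing, $\iota(v^0) \le \cdots \le \iota(v^{m-1}) \le \iota(v^0) +
(1, \dots, 1)$ coordinatewise. An integer $c$ is in exactly one way a sum of
integers $c_0 \le \cdots \le c_{m-1}$ with $c_{m-1} \le c_0 + 1$, namely with
$c_j = \lfloor (c+j)/m \rfloor$. So the only possible preimage of $v$ is given by
\[ \iota(v^j)_i \ = \ \lfloor (\iota(v)_i + j)/m \rfloor. \]
For any $v$ counted on the right, these $v^j$ are nonnegative, have coordinate
sum $r$ and add up to $v$. The union of their supports is therefore the support
of $v$, and they do form a preimage.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:der}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:local} and Proposition~\ref{prop:h}, the local $h$-polynomial equals
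$\ell_n(x)$. Thus \eqref{eq:main1} is Proposition~\ref{prop:fexc}.

For \eqref{eq:main2}, work in $\QQ[[x,t]]$ and put $y = e^{(1-x)t}$. By
\eqref{eq:hn},
\[ \sum_{n \ge 0} h_n(x) \, \frac{t^n}{n!} \ = \ 1 + \sum_{m \ge 0}
   (y^{rm+1} - y^{rm}) \, x^m \ = \ \frac{y - xy^r}{1 - xy^r}. \]
Passing from $h_n(x)$ to $\ell_n(x)$ multiplies this series by $e^{-t}$. Now
multiply numerator and denominator by $e^{rxt}$ and use the identity
$e^{xt} - xe^t = (1-x)(1 - B(t))$, which holds because $(1-x) b_k = x - x^k$. The
result is
\begin{equation} \label{eq:egf}
  \sum_{n \ge 0} \ell_n(x) \, \frac{t^n}{n!} \ = \
  \frac{e^{(r-1)xt} - x e^{(r-1)t}}{e^{rxt} - x e^{rt}} \ = \
  \frac{1 - B((r-1)t)}{1 - B(rt)}.
\end{equation}
Subtracting $1$ gives the series \eqref{eq:gplus}. Hence $\ell_n(x) = g^+_n(x)$
for all $n \ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:der}]
Append to $w \in \ZZ_r \wr \fS_n$ the letter $\delta = (0, n+1)$, which lies
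above the letters of color zero and below all others. If $w$ ends in color zero,
then $\delta$ forms a run by itself and $\wt(w\delta) = 0$. Otherwise $\delta$
prolongs the last run of $w$. Therefore $g^-_n(x) = \sum_w \wt(w\delta)$.

Apply Lemma~\ref{lem:cut} with $a = \delta$ and sum over the colorings of $[n]$,
as in Proposition~\ref{prop:runs}. The last block now consists of $\delta$ and
some number $k$ of letters of nonzero color. It has $(r-1)^k$ colorings, and its
weight $b_{k+1}$ equals $0$ for $k = 0$ and $b_k + x^k$ for $k \ge 1$. Hence
\begin{equation} \label{eq:gminus}
  \sum_{n \ge 1} g^-_n(x) \, \frac{t^n}{n!} \ = \
  \frac{B((r-1)t) + e^{(r-1)xt} - 1}{1 - B(rt)}.
\end{equation}

Next consider a derangement $(\sigma, z)$. Each index with $\sigma(i) = i$ has
$r-1$ possible colors and contributes $1$ to $\exc$. On the remaining indices
$\sigma$ is an ordinary derangement, and their colors are arbitrary and do not
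affect $\exc$. By Proposition~\ref{prop:fexc} and \eqref{eq:egf} for $r = 1$,
ordinary derangements counted by excedances have generating function
$1/(1 - B(t))$. We recover the formula of \cite[Theorem~5]{CM10} in the form
\[ 1 + \sum_{n \ge 1} d^r_n(x) \, \frac{t^n}{n!} \ = \
   \frac{e^{(r-1)xt}}{1 - B(rt)}. \]
The right-hand side is the sum of $1$, \eqref{eq:gplus} and \eqref{eq:gminus}.
\end{proof}

\section{Remarks and open problems}
\label{sec:rem}

\noindent
1. Write $d_n(x) = d^1_n(x)$ and $d_0(x) = 1$. Taking coefficients in
\eqref{eq:gplus} gives
\[ \ell_V(\sd(2^V)^{\langle r \rangle}, x) \ = \ \sum_{k=2}^n \binom{n}{k}
   \bigl( r^k - (r-1)^k \bigr) \, r^{n-k} \, b_k \, d_{n-k}(x). \]
For $r = 1$ this is the recurrence of Juhnke-Kubitzke, Murai and Sieg
\cite{JMS19} for the derangement polynomials. For $n = 4$ and $r = 2$ the sum is
$15(x + x^2 + x^3) + 72x^2 = 15x(1+x)^2 + 57x^2$, in agreement with the values
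listed in \cite[Section~2]{SZ16}.

\bigskip
\noindent
2. Lemma~\ref{lem:cut} is bijective, but the comparison in
Section~\ref{sec:proof} is not. Is there a simple bijection from balanced
derangements to the pairs $(w, \varepsilon)$ of Section~\ref{sec:runs}, with $w$
ending in color zero, which carries $\fexc/r$ to the number of ones in
$\varepsilon$?

\end{document}
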